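\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\SRA}{\operatorname{SRA}}
\newcommand{\DSE}{\operatorname{DSE}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp thresholds for self-contracted curves]{Sharp rectifiability thresholds for roughly self-contracted curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zolotov proved that bounded self-contracted curves are rectifiable in metric spaces without $k$-point $\SRA(\alpha)$ subspaces, provided that $\alpha>1/2$. Durand-Cartagena and Tyson extended this to $\lambda$-self-contracted curves with small $\lambda$.

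We find the exact range of parameters: the statement is true if and only if $(k-3)\lambda<\alpha$. In particular, Zolotov's theorem holds for every $\alpha>0$.

We also prove that all bounded $\lambda$-self-contracted curves in the Euclidean space $\R^n$ are rectifiable if and only if $(n-1)\lambda<1$, and that this condition is sufficient for every norm on $\R^n$. This settles the cases left open for these curves by Daniilidis, Deville and Durand-Cartagena.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Roughly self-contracted curves}
Fix $0\le\lambda<1$. A map $\gamma$ from an interval $I\subset\R$ to a metric space is a \textit{$\lambda$-self-contracted curve} if
$$d(\gamma(t_2),\gamma(t_3))\le d(\gamma(t_1),\gamma(t_3))+\lambda d(\gamma(t_1),\gamma(t_2))\quad\text{whenever }t_1\le t_2\le t_3.$$
Continuity is not assumed. The length $L(\gamma)$ is the supremum of the sums $\sum_i d(\gamma(t_i),\gamma(t_{i+1}))$ over finite increasing sequences in $I$, and $\gamma$ is \textit{rectifiable} if $L(\gamma)<\infty$.

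For $\lambda=0$ these are the self-contracted curves of \cite{DLS}, which include gradient curves of convex functions. The parameter $\lambda$ was introduced in \cite{DDD}, where the reversed curves are called $\lambda$-curves. Bounded $\lambda$-self-contracted curves are known to be rectifiable in the following cases:
\begin{itemize}
\item $\lambda=0$, in Euclidean spaces \cite{DDDL,LMV} and in finite-dimensional normed spaces \cite{ST};
\item $\lambda=0$, in $\SRA(\alpha)$-free spaces (see Definition \ref{defSRA}) with $\alpha>\frac12$ \cite{Z}; many spaces with an upper or a lower curvature bound are covered in this way \cite{Z,LOZ};
\item $\lambda<\lambda_0$, in an $\SRA(\alpha)$-free space $X$ with $\alpha>\frac12$, for some $\lambda_0=\lambda_0(\alpha,X)>0$ \cite[Theorem 1.3]{DT};
\item $\lambda<1/n$ for continuous curves in the Euclidean space $\R^n$, and $\lambda<1$ for continuous curves in the Euclidean plane \cite{DDD}.
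\end{itemize}

Our main result is the optimal form of the second and third items.

\begin{theorem}\label{Main}
Let $0<\alpha<1$, $0\le\lambda<1$, and let $k\ge3$ be an integer. The following are equivalent.
\begin{enumerate}
\item $(k-3)\lambda<\alpha$.
\item In every metric space which is free of $k$-point $\SRA(\alpha)$ subspaces, every bounded $\lambda$-self-contracted curve is rectifiable.
\end{enumerate}
When they hold, these curves satisfy $L(\gamma)\le C(\alpha,k,\lambda)\diam\gamma(I)$.
\end{theorem}

Taking $\lambda=0$ removes the restriction $\alpha>\frac12$ from \cite[Theorem 1]{Z}.

\begin{corollary}\label{AllAlpha}
Let $0<\alpha<1$. If a metric space is $\SRA(\alpha)$-free, or is proper and locally $\SRA(\alpha)$-free, then all bounded self-contracted curves in it are rectifiable.
\end{corollary}

The strategy of looking for $\SRA(\alpha)$ sets inside a long curve is due to Zolotov \cite{Z}. We find these sets in a different way, by repeatedly zooming in on the end of a well-chosen chord. Lemma \ref{Anchor} ensures that the curve stays long after each zoom. The two implications of Theorem \ref{Main} come from Theorems \ref{SRAinDSE} and \ref{Example} below.

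\subsection{$\SRA(\alpha)$ spaces and their presence in long curves}

\begin{definition}[\cite{Z}, see also \cite{LRW}]\label{defSRA}
A metric space is an \textit{$\SRA(\alpha)$ space} if all its points $x,y,z$ satisfy
$$d(x,y)\le\max\{d(x,z)+\alpha d(z,y),\ \alpha d(x,z)+d(z,y)\}.$$
A metric space is \textit{free of $k$-point $\SRA(\alpha)$ subspaces} if none of its $k$-point subsets is an $\SRA(\alpha)$ space. It is \textit{$\SRA(\alpha)$-free} if this is so for some $k$, and \textit{locally $\SRA(\alpha)$-free} if every point is the center of an $\SRA(\alpha)$-free open ball.
\end{definition}

As in \cite{Z}, we work with finite samples of a curve, read backwards.

\begin{definition}
A \textit{$\lambda$-$\DSE$ space} (discrete self-expanding space) is a finite ordered metric space $Z=\{x_1<\dots<x_l\}$ such that
\begin{equation}\label{dse}
d(x,y)\le d(x,z)+\lambda d(y,z)\quad\text{whenever }x\le y\le z.
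\end{equation}
Its length is $L(Z)=\sum_{i<l}d(x_i,x_{i+1})$.
\end{definition}

\begin{theorem}\label{SRAinDSE}
Let $0<\alpha<1$, $0\le\lambda<1$, $k\ge3$ and $(k-3)\lambda<\alpha$. There is $C=C(\alpha,k,\lambda)$ such that every $\lambda$-$\DSE$ space $Z$ with $L(Z)>C\diam Z$ has a $k$-point $\SRA(\alpha)$ subspace.
\end{theorem}

\subsection{$\SRA(\alpha)$-free spaces with non-rectifiable curves}

\begin{theorem}\label{Example}
Let $0<\alpha<1$, $k\ge4$ and $\lambda=\alpha/(k-3)$. There is a bounded metric space which is free of $k$-point $\SRA(\alpha)$ subspaces and contains a non-rectifiable $\lambda$-self-contracted curve.
\end{theorem}

The curve that we construct is discontinuous. We do not determine whether the threshold in Theorem \ref{Main} changes if only continuous curves are admitted.

\begin{remark}
Corollary \ref{AllAlpha} fails for $\alpha=0$. The set $\N$ with the metric $d(i,j)=2-1/|i-j|$, $i\ne j$, has no $3$-point $\SRA(0)$ subspace. However, $t\mapsto\lfloor t\rfloor$, $t\ge1$, is a bounded self-contracted curve of infinite length in it.
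\end{remark}

\subsection{Normed spaces}
In a normed space the same zooming argument gives a threshold in terms of the dimension.

\begin{theorem}\label{Normed}
Let $0\le\lambda<1$ and $(n-1)\lambda<1$. Every bounded $\lambda$-self-contracted curve $\gamma$ in an $n$-dimensional real normed space satisfies $L(\gamma)\le C(n,\lambda)\diam\gamma(I)$.
\end{theorem}

\begin{theorem}\label{Euclid}
For $n\ge3$ and $\lambda=1/(n-1)$ there is a continuous non-rectifiable $\lambda$-self-contracted curve $\gamma:[0,1]\to\R^n$ in the Euclidean space.
\end{theorem}

For $n\ge3$ the case $\lambda\ge1/n$ was not decided in \cite{DDD}. That paper constructs a bounded curve of infinite length in $\R^3$ with the weaker $\lambda$-cone property, for $\lambda\ge1/\sqrt5$. Euclidean spaces are $\SRA(\alpha)$-free for all $\alpha<1$, see \cite{LOZ}. So by Theorem \ref{Euclid} the number $\lambda_0(\alpha,X)$ of \cite{DT} has to depend on $X$, even for continuous curves in Euclidean spaces.

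\section{Notation}
Subsets of a $\lambda$-$\DSE$ space carry the induced metric and order, so they are again $\lambda$-$\DSE$ spaces. An \textit{arc} of $Z$ is a set of the form $[x,z]=\{y\in Z: x\le y\le z\}$. A \textit{step} is a pair of consecutive points. We say that $Z$ is \textit{$M$-long} if $L(Z)>M\diam Z$. We put
$$T=\frac{2(1+\lambda)}{1-\lambda}.$$

A set is \textit{$r$-separated} if its distinct points are at distance at least $r$. A metric space has \textit{packing function} $P$ if, for all $r>0$ and $K\ge1$, each of its $r$-separated subsets of diameter at most $Kr$ has at most $P(K)$ points. By volume comparison, an $n$-dimensional normed space has packing function $(2K+1)^n$.

\section{Proof of Theorem \ref{SRAinDSE}}
In Lemmas \ref{Turning}--\ref{Line}, $Z$ is a $\lambda$-$\DSE$ space with packing function $P$. Constants may depend on $\lambda$ and $P$, but not on $Z$.

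\begin{lemma}\label{Turning}
If $x\le z$, then $\diam[x,z]\le Td(x,z)$.
\end{lemma}
\begin{proof}
For $y\in[x,z]$ we have $d(x,y)\le d(x,z)+\lambda(d(x,y)+d(x,z))$. Hence $d(x,y)\le\frac T2d(x,z)$.
\end{proof}

\begin{lemma}\label{Cut}
For every $r>0$, $Z$ can be partitioned into arcs of diameter at most $2r$ whose first points are $(r/T)$-separated. Consequently, if $\diam Z\le Kr$ with $K\ge1$, and no arc of diameter at most $2r$ is $M$-long, then
$$L(Z)\le P(TK)(2M+K)r.$$
\end{lemma}
\begin{proof}
Let $y_1=\min Z$, and let $y_{i+1}$ be the first point after $y_i$ with $d(y_i,y_{i+1})\ge r$, as long as there is one. Start a new arc at each $y_i$. These arcs have diameter at most $2r$, and $r\le d(y_i,y_{i+1})\le Td(y_i,y_j)$ for $i<j$.

In the second statement there are at most $P(TK)$ arcs. Each has length at most $2Mr$, and each step between two arcs has length at most $Kr$.
\end{proof}

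Let $K>1$. We call a pair $x<y$ \textit{$(K,M)$-anchored} in $Z$ if $y$ belongs to an $M$-long arc $J$ of $Z$ with $K\diam J\le d(x,y)$. Such an arc is an \textit{anchor} of the pair. It cannot contain $x$, so $x$ precedes all its points.

\begin{lemma}\label{Anchor}
For all $K>1$ and $M\ge1$ there is $M'=M'(K,M)$ with the following property. If $Z$ is $M'$-long, then it has an $M$-long subset $Y$ such that every pair $x<y$ of points of $Y$ is $(K,M)$-anchored in $Z$.
\end{lemma}
\begin{proof}
Let $y_1=\min Z$. Let $y_{i+1}$ be the first point after $y_i$ for which the pair $y_i<y_{i+1}$ is $(TK,M)$-anchored, as long as there is one. Let $Y=\{y_1,y_2,\dots\}$. For $i<j$ we have $d(y_{j-1},y_j)\le Td(y_i,y_j)$, so the pair $y_i<y_j$ is $(K,M)$-anchored. It suffices to prove that
\begin{equation}\label{anch}
L(Z)\le C(L(Y)+\diam Z)
\end{equation}
with $C=C(K,M)$, for then $M'=C(M+1)$ works.

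Fix $x=y_i$. Let $W$ be the arc which starts at $x$ and ends just before $y_{i+1}$, or at $\max Z$ if $x=\max Y$. Put $D=\diam W$ and
$$W_j=\Big\{w\in W:\ 2^{-j-1}D<\max_{v\in[x,w]}d(x,v)\le2^{-j}D\Big\},\qquad j\ge0.$$
The nonempty sets $W_j$ are arcs, and they partition $W\setminus\{x\}$.

Suppose that $J\subset W_j$ is an $M$-long arc and $w\in J$. The pair $x<w$ is not $(TK,M)$-anchored. Together with Lemma \ref{Turning} this gives
$$TK\diam J>d(x,w)>2^{-j-1}D/T.$$
Thus $\diam J>2r$, where $r=2^{-j-2}D/(T^2K)$. We also have $\diam W_j\le2^{1-j}D=8T^2Kr$. By Lemma \ref{Cut}, $L(W_j)\le C_12^{-j}D$ with $C_1=C_1(K,M)$. The step which enters $W_j$ has length at most $2^{1-j}D$. Summing over $j$ we obtain
$$L(W)\le C_2\diam W,\qquad C_2=2C_1+4.$$

It follows that $L([y_i,y_{i+1}])\le(C_2+1)Td(y_i,y_{i+1})$, and that the arc from $\max Y$ to $\max Z$ has length at most $C_2\diam Z$. Adding these bounds gives (\ref{anch}).
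\end{proof}

\begin{lemma}\label{Line}
Suppose that $0<c\le1$ and that $g:Z\to\R$ satisfies
$$c\,d(x,y)\le|g(x)-g(y)|\le d(x,y)\quad\text{for all }x,y\in Z.$$
Then $L(Z)\le\frac Tc P(T^2/c)\diam Z$.
\end{lemma}
\begin{proof}
Call the bounded components of $\R\setminus g(Z)$ gaps. Let $x<x'$ be a step. Every point of $Z$ is either $\le x$ or $\ge x'$. So between $g(x)$ and $g(x')$ there is a gap $G$ with endpoints $g(u)$ and $g(v)$, where $u\le x$ and $v\ge x'$. Assign the step to this gap. We have
$$|G|\le d(x,x')\le\diam[u,v]\le\tfrac Tc|G|.$$

The gap determines $u$ and $v$. If two steps with initial points $x<y$ are assigned to $G$, then $|G|\le d(x,x')\le Td(x,y)$. Hence at most $P(T^2/c)$ steps are assigned to $G$. The total length of the gaps is at most $\diam Z$, and the bound follows.
\end{proof}

The next lemma is a form of \cite[Theorem 6]{LOZ}.

\begin{lemma}\label{Packing}
A metric space which is free of $k$-point $\SRA(\alpha)$ subspaces has a packing function depending only on $k$ and $\alpha$.
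\end{lemma}
\begin{proof}
In an $r$-separated set of diameter at most $Kr$, give a pair $\{x,y\}$ the color $\lfloor\log_{1+\alpha}(d(x,y)/r)\rfloor$. The number of colors is bounded in terms of $K$ and $\alpha$. In a monochromatic set all nonzero distances agree up to the factor $1+\alpha$, so such a set is an $\SRA(\alpha)$ space. Ramsey's theorem now bounds the number of points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{SRAinDSE}]
By Lemma \ref{Packing} we may assume that $Z$ has a packing function depending only on $k$ and $\alpha$. We use the following consequence of the definition: $\{x,y,z\}$ is an $\SRA(\alpha)$ space if
\begin{equation}\label{crit}
|d(x,y)-d(x,z)|\le\alpha d(y,z)\quad\text{and}\quad d(y,z)\le d(x,y).
\end{equation}

\textit{Case A: $k=3$.} Let $M$ be the constant of Lemma \ref{Line} for $c=\alpha$. If $Z$ is $M'(2,M)$-long, then it has a $(2,M)$-anchored pair $x<x'$. Let $J$ be its anchor. Lemma \ref{Line}, applied to the function $d(x,\cdot)$ on $J$, gives distinct $y,z\in J$ satisfying the first inequality in (\ref{crit}). The second holds because $d(x,y)\ge d(x,x')-\diam J\ge\diam J$.

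\textit{Case B: $k\ge4$.} Fix $\beta$ and $0<\eps\le\frac12$ such that
$$(k-3)\lambda<\beta,\qquad \beta+\eps\le\alpha(1-\eps).$$
Put $M_{k-1}=k/(\beta-(k-3)\lambda)$ and $M_{j-1}=\max\{M_j,M'(1/\eps,M_j)\}$ for $j=k-1,\dots,1$. Suppose that $Z$ is $M_0$-long.

We construct arcs $Z=J_0\supset J_1\supset\dots\supset J_{k-1}$ and points $p_j\in J_{j-1}$, $q_j\in J_j$ such that $J_j$ is $M_j$-long, $p_j$ precedes $J_j$, and
\begin{gather}
\diam J_j\le\eps d(p_j,q_j),\label{small}\\
|d(p_i,q_j)-d(p_i,p_j)|\le\beta d(p_j,q_j)\quad\text{for all }i<j.\label{flat}
\end{gather}

Suppose that the first $j-1$ stages are done. Lemma \ref{Anchor} gives an $M_j$-long set $Y\subset J_{j-1}$ all of whose pairs are $(1/\eps,M_j)$-anchored in $J_{j-1}$. Let $F=\sum_{i<j}d(p_i,\cdot)$. The increments of $F$ over the steps of $Y$ add up to at most $k\diam Y\le kL(Y)/M_j$. So some step $p_j<q_j$ of $Y$ satisfies
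$$F(q_j)-F(p_j)\le(\beta-(k-3)\lambda)\,d(p_j,q_j).$$
By (\ref{dse}), each summand of $F$ has increment at least $-\lambda d(p_j,q_j)$ over this step. There are $j-1\le k-2$ summands, so each has increment at most $\beta d(p_j,q_j)$. Since $\lambda<\beta$, this proves (\ref{flat}). Let $J_j$ be an anchor of $p_j<q_j$. This completes the stage.

Put $p_k=q_{k-1}$, and consider indices $i<j<l$. Since $p_l,q_j\in J_j$, inequalities (\ref{small}) and (\ref{flat}) give
$$|d(p_i,p_l)-d(p_i,p_j)|\le(\beta+\eps)d(p_j,q_j)\le\alpha(1-\eps)d(p_j,q_j)\le\alpha d(p_j,p_l).$$
Since $p_j,p_l,q_i\in J_i$, we also have
$$d(p_j,p_l)\le\eps d(p_i,q_i)\le(1-\eps)d(p_i,q_i)\le d(p_i,p_j).$$
By (\ref{crit}), the points $p_1<\dots<p_k$ form an $\SRA(\alpha)$ space.
\end{proof}

\section{Proof of Theorem \ref{Example}}
Throughout this section
$$m=k-2\ge2,\qquad\lambda=\frac{\alpha}{m-1},\qquad\delta=\frac{1-\alpha}5.$$

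The space is glued from finite subsets of $\R$, called blocks. The metric of a block is close to the usual one, and its extra length comes from many tiny jumps. A block also carries functions which prescribe the distances to points outside it. A point on the left will use one of $m$ functions $f_c$, while each point on the right will have a function $g_\nu$ of its own.

Consider a nonempty finite set $Z\subset\R$ with the usual order, a metric $d$, and real functions $f_c$, $c\in\Z/m\Z$, and $g_1,\dots,g_N$ on $Z$. For a pair $s<t$ write $\Delta f=f(t)-f(s)$. We say that $f_c$, respectively $g_\nu$, \textit{rejects} the pair if
\begin{align}
(1-\delta)(t-s)+\Delta f_c&>\alpha d(s,t),\quad\text{respectively}\label{rejf}\\
(1-\delta)|\Delta g_\nu|&>\alpha d(s,t).\label{rejg}
\end{align}
A function \textit{accepts} a set $Y\subset Z$ if it rejects no pair of points of $Y$.

\begin{definition}
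These data form an \textit{$(N,\eps)$-block} if the following conditions hold.
\begin{itemize}
\item[(B1)] The quantities $d(s,t)-|t-s|$, $f_c(t)$ and $g_\nu(t)-t$ are always at most $\eps$ in absolute value.
\item[(B2)] $Z$ is a $\lambda$-$\DSE$ space, and for all $s<t$, $c$ and $\nu$,
\begin{gather*}
|\Delta g_\nu|\le d(s,t),\qquad t-s+\Delta f_c<d(s,t),\\
(1-\delta)(t-s)+\Delta f_c>-\lambda d(s,t).
\end{gather*}
\item[(B3)] Let $Y\subset Z$ be an $\SRA(\alpha)$ subspace with $|Y|\ge2$. Let $a$ be the number of indices $c$ for which $f_c$ accepts $Y$, and $e$ the number of indices $\nu$ for which $g_\nu$ accepts $Y$. Then $|Y|+a\le m+1$. Moreover, if $e\ge1$, then $|Y|=2$, $a=0$ and $e=1$.
\end{itemize}
\end{definition}

Blocks can be translated and rescaled. Rescaling multiplies $\eps$ and $L(Z)$ by the scale factor.

We now describe how blocks are \textit{glued}. We are given:
\begin{itemize}
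\item an integer $N\ge0$;
\item disjoint compact intervals $I_j$, indexed from left to right by a set of integers which is bounded above;
\item numbers $C_{ij}$ for $i<j$;
\item a function $\psi:\R\to\R$ whose difference quotients lie in $[1-\delta,1]$.
\end{itemize}
We choose blocks $Z_i\subset I_i$ one at a time, from right to left. Let $N_i$ be the total number of points in the blocks $Z_j$ with $j>i$. We take $Z_i$ to be an $(N+N_i,\eps_i)$-block. Its functions are denoted by $f^i_c$, by $g^i_1,\dots,g^i_N$, and by $g^i_t$, where $t$ runs over these $N_i$ points.

Only finitely many strict inequalities of the forms in (B2) and (\ref{rejf}) hold in the blocks $Z_j$ with $j>i$. We always require that
\begin{equation}\label{margin}
\text{in each of them the two sides differ by more than }2\eps_i.
\end{equation}
On $Z=\bigcup_jZ_j$ we keep the distances inside each block and put
\begin{equation}\label{cross}
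d(s,t)=d(t,s)=\psi\big(t-g^i_t(s)\big)+f^j_j(t)+C_{ij}
\end{equation}
for $s\in Z_i$, $t\in Z_j$, $i<j$. The lower index of $f$ is read modulo $m$.

\begin{lemma}\label{Glue}
Suppose that the numbers (\ref{cross}) are positive and that for all $s<t<u$ in $Z$,
\begin{itemize}
\item[(G1)] $d(s,u)>d(t,u)+\alpha d(s,t)$ if $s,t$ lie in different blocks;
\item[(G2)] $d(s,u)>d(s,t)+\alpha d(t,u)$ if $t,u$ lie in different blocks;
\item[(G3)] $d(s,u)<d(s,t)+d(t,u)$ if $s,t,u$ lie in three different blocks.
\end{itemize}
Then $d$ is a metric satisfying (\ref{dse}). Every $\SRA(\alpha)$ subspace which is not contained in one block is a union of nonempty sets $Y_1\subset Z_i$ and $Y_2\subset Z_j$, $i<j$, such that
\begin{equation}\label{accept}
f^j_j\text{ accepts }Y_2,\qquad g^i_u\text{ accepts }Y_1\text{ for every }u\in Y_2.
\end{equation}
Every $\SRA(\alpha)$ subspace of $Z$ has at most $m+1$ points.
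\end{lemma}
\begin{proof}
Consider points $s<t<u$ which are not all in one block.

\textit{Case A: they lie in three blocks.} The triangle inequalities and (\ref{dse}) follow from (G1)--(G3). By (G1) and (G2) the triple is not an $\SRA(\alpha)$ space.

\textit{Case B: $s\in Z_i$ and $t,u\in Z_j$.} By (\ref{cross}), the difference $d(s,u)-d(s,t)$ is within $2\eps_i$ of
$$\theta(u-t)+f^j_j(u)-f^j_j(t)$$
for some $\theta\in[1-\delta,1]$. So by (B2) and (\ref{margin}) it lies between $-\lambda d(t,u)$ and $d(t,u)$. Also $d(t,u)<d(s,u)$ by (G1). This gives the triangle inequalities and (\ref{dse}). If $f^j_j$ rejects $t<u$, then (\ref{margin}) gives $d(s,u)>d(s,t)+\alpha d(t,u)$. In view of (G1), the triple is then not an $\SRA(\alpha)$ space.

\textit{Case C: $s,t\in Z_i$ and $u\in Z_j$.} By (\ref{cross}) and (B2),
$$(1-\delta)|g^i_u(t)-g^i_u(s)|\le|d(s,u)-d(t,u)|\le d(s,t).$$
Also $d(s,t)<d(s,u)$ by (G2). This gives the triangle inequalities and (\ref{dse}). Suppose that the triple is an $\SRA(\alpha)$ space. Then (G2) forces $d(s,u)\le d(t,u)+\alpha d(s,t)$, and $d(s,t)<d(s,u)$ forces $d(t,u)\le d(s,u)+\alpha d(s,t)$. Hence $g^i_u$ does not reject $s<t$.

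These cases prove everything except the bound $m+1$. Inside one block the bound is part of (B3). For $Y_1\cup Y_2$ we combine (\ref{accept}) with (B3). If $|Y_1|\ge2$, then $|Y_1|=2$ and $|Y_2|=1$, and $3\le m+1$. If $|Y_1|=1$, it is enough to note that $|Y_2|\le m$.
\end{proof}

\begin{lemma}\label{Blocks}
For all $\ell\ge0$, $N\ge0$ and $\eps>0$ there is an $(N,\eps)$-block $Z\subset[0,1]$ with $L(Z)\ge\ell$.
\end{lemma}
\begin{proof}
For $\ell=0$ take one point, with $f_c=0$ and $g_\nu(t)=t$. We assume the statement for some $\ell$ and all $N,\eps$, and prove it for $\ell+\delta/2$. We may take $N\ge1$ and $\eps\le1$.

\textit{Step 1: the intervals.} Choose $0<\tau\le\delta/10$ so small that
\begin{equation}\label{tau}
(1-30N\tau)\big((1-\tau)\ell+\delta\big)-\tau\ge\ell+\delta/2.
\end{equation}
Put $\rho=\eps/2$ and $q_\nu=\tau^{2\nu}\rho$ for $\nu=1,\dots,N$. Choose $0<r\le\tau q_N/4$ such that $1/r$ is an integer. For $0\le j<1/r$ put
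$$I_j=[jr,(j+1-\tau)r],\qquad \xi(t)=t+\delta rj\quad(t\in I_j).$$

Let $G_\nu:\R\to\R$ be a continuous piecewise linear function with slopes $\pm1$ and $G_\nu(0)=0$, such that $G_\nu(\xi)-\xi/(1+\delta)$ is $q_\nu$-periodic and has two break points per period. Where this periodic function increases, its slope is less than $1$. So its oscillation is at most $q_\nu$.

Discard $I_j$ if, for some $\nu$, the set $\xi(I_j)\subset[0,2]$ is within distance $\tau q_\nu$ of a break point of $G_\nu$. For each $\nu$ at most $10/q_\nu$ break points matter, and each removes at most $2\tau q_\nu/r+2\le3\tau q_\nu/r$ intervals. So at least $(1-30N\tau)/r$ intervals remain. From now on we use only these.

\textit{Step 2: a model.} Put
$$\psi(b)=b-\delta\max\{b-\rho,0\},\qquad C_{ij}=\delta r(j-i)+\delta^2r,\qquad H=\delta r+\delta^2r.$$
For $s\le t$ with $s\in I_i$ and $t\in I_j$, define
$$d^*(s,t)=\begin{cases}t-s,& i=j,\\ \psi(t-s)+C_{ij},& i<j.\end{cases}$$
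For $t\in I_j$ define
$$f^*_c(t)=-\lambda H\cdot\big((j-c)\bmod m\big),\qquad g^*_\nu(t)=G_\nu(\xi(t)),$$
with the residue taken in $\{0,\dots,m-1\}$. Thus $-\alpha H\le f_c^*\le0$ and $|g^*_\nu(t)-t|\le q_\nu+r\le2q_1$.

Call $s\in I_i$, $t\in I_j$ with $i<j$ a \textit{cross pair}. For such a pair write $b=t-s$, $w=j-i$ and $d^*=d^*(s,t)$. Then $b>0$, $|b-rw|<r$ and $\Delta\xi=b+\delta rw$. Moreover,
\begin{equation}\label{dstar}
d^*=\begin{cases}\Delta\xi+\delta^2r,& b\le\rho,\\ b+\delta\rho+\delta(rw-b)+\delta^2r,& b\ge\rho.\end{cases}
\end{equation}
In both cases
\begin{equation}\label{dbounds}
b+H\le d^*\le b+\rho,\qquad d^*\le\Delta\xi+\delta^2r\le(1+\delta)\Delta\xi.
\end{equation}

We claim that the model has the following properties. Here rejection refers to the distance $d^*$.
\begin{itemize}
\item[(a)] Inequalities (G1)--(G3) hold for $d^*$ and all $s\le t\le u$, with intervals in place of blocks.
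\item[(b)] For cross pairs, the three inequalities in (B2) hold strictly.
\item[(c)] A cross pair with $t\in I_j$ is rejected by $f^*_j$. If $w\ge2$, it is rejected by every $f^*_c$.
\item[(d)] A cross pair is rejected by $g^*_\nu$ if $\Delta\xi\le\tau q_\nu$ or $\Delta\xi\ge q_\nu/\tau$.
\end{itemize}

\textit{Step 3: proof of (a)--(d).} Inequality (G3) holds because $\psi$ is subadditive on $[0,\infty)$ and $\delta^2r>0$. For points in three intervals, (\ref{dbounds}) gives
$$d^*(s,u)-d^*(t,u)\ge(1-\delta)(\xi(t)-\xi(s))\ge\frac{1-\delta}{1+\delta}d^*(s,t)>\alpha d^*(s,t),$$
which is (G1). Now let $t,u$ lie in one interval and $s$ in an earlier one. If $u-s\le\rho$, then $d^*(s,u)-d^*(t,u)=d^*(s,t)$. Otherwise $d^*(s,t)\ge\rho-r\ge r$, and
$$d^*(s,u)-d^*(t,u)\ge d^*(s,t)-\delta r\ge(1-\delta)d^*(s,t).$$
This proves (G1). The proof of (G2) is symmetric, so (a) holds.

Next consider $f^*_c$ on a cross pair. We have $b+\Delta f^*_c\le b+\alpha H<d^*$. If $w=1$, then $d^*=b+H$, and $\Delta f^*_c$ equals $\alpha H$ for $c\equiv j$ and $-\lambda H$ otherwise. The required inequalities then follow from $b>0$ and $1-\delta>\alpha$. If $w\ge2$, then $r<b$ and $rw<2b$, so $d^*\le(1+\delta)^2b$. Since $\alpha=1-5\delta$,
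$$(1-\delta)b+\Delta f^*_c\ge(1-\delta)b-H\ge(1-3\delta)b>\alpha(1+\delta)^2b\ge\alpha d^*.$$
This proves (c) and the part of (b) concerning $f_c^*$.

Finally consider $g^*_\nu$. If $b\le\rho$, then $|\Delta g^*_\nu|\le\Delta\xi<d^*$. If $b\ge\rho$, then by (\ref{dstar})
$$|\Delta g^*_\nu|\le b+4q_1<b+\delta\rho-\delta r\le d^*.$$
This completes (b). If $\Delta\xi\le\tau q_\nu$, then $G_\nu$ has no break point between $\xi(s)$ and $\xi(t)$, so $|\Delta g^*_\nu|=\Delta\xi$. If $\Delta\xi\ge q_\nu/\tau$, then
$$\Delta g^*_\nu\ge\frac{\Delta\xi}{1+\delta}-q_\nu\ge(1-2\delta)\Delta\xi.$$
In both cases (\ref{dbounds}) gives $(1-\delta)|\Delta g^*_\nu|\ge(1-4\delta)d^*>\alpha d^*$. This is (d).

\textit{Step 4: the block.} Glue blocks $Z_j\subset I_j$ with $L(Z_j)\ge(1-\tau)r\ell$, using the above $N$, $\psi$ and $C_{ij}$. Such blocks exist by the inductive assumption, with any number of functions and with $\eps_j$ as small as we wish. On $I_j$ we have $g^*_\nu(t)=\pm t+\mathrm{const}$. For $t\in Z_j$ define, with the same sign and constant,
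$$f_c(t)=f^*_c(t)+f^j_c(t),\qquad g_\nu(t)=\pm g^j_\nu(t)+\mathrm{const}.$$

On $Z=\bigcup_jZ_j$ the functions $d,f_c,g_\nu$ differ from $d^*,f^*_c,g^*_\nu$ by at most $2\max_j\eps_j$. Properties (a)--(d) consist of finitely many strict inequalities between continuous functions on compact sets, and they do not involve the blocks $Z_j$. So if all $\eps_j$ are small enough, then (a)--(d) hold for $d,f_c,g_\nu$ on $Z$. By (\ref{dbounds}) and the bounds on $f_c^*$ and $g^*_\nu$, we may also assume that (B1) holds and that $d\ge\delta r$ on cross pairs.

By (a) and Lemma \ref{Glue}, $Z$ is a $\lambda$-$\DSE$ space. The remaining inequalities of (B2) are inherited for pairs in one block, and follow from (b) for cross pairs. If $K$ intervals were kept, then by (\ref{tau})
$$L(Z)\ge K(1-\tau)r\ell+(K-1)\delta r\ge\ell+\delta/2.$$

\textit{Step 5: proof of (B3).} The ranges $(\tau q_\nu,q_\nu/\tau)$ are pairwise disjoint and lie above $4r$, whereas $\Delta\xi<3r$ if $w=1$. So (c) and (d) imply:
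\begin{itemize}
\item[(e)] If some $g_\nu$ does not reject a cross pair, then $\nu$ is unique and every $f_c$ rejects the pair.
\end{itemize}

Let $Y$, $a$ and $e$ be as in (B3). If $Y$ lies in one block $Z_j$, the conclusion is inherited from $Z_j$. Otherwise $Y=Y_1\cup Y_2$ as in Lemma \ref{Glue}, and $f_j$ does not accept $Y$ by (c).

\textit{Case A: $|Y_1|=|Y_2|=1$.} Then $a\le m-1$, and the rest follows from (e).

\textit{Case B: $|Y_1|=1$ and $|Y_2|\ge2$.} By (\ref{accept}), at least $a+1$ of the functions $f^j_c$ accept $Y_2$. Condition (B3) for $Z_j$ gives $|Y|+a=|Y_2|+a+1\le m+1$. It also shows that no $g^j_\nu$ accepts $Y_2$, so $e=0$.

\textit{Case C: $|Y_1|\ge2$.} By (\ref{accept}), at least $|Y_2|+e$ of the functions $g^i_\nu$ and $g^i_u$ accept $Y_1$. Condition (B3) for $Z_i$ gives $|Y_1|=2$, $|Y_2|=1$ and $a=e=0$. Thus $|Y|+a=3\le m+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Example}]
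Put $\kappa=(1-\alpha)/50$. For integers $i<j\le0$ let
$$N=0,\qquad I_j=[4^j,2\cdot4^j],\qquad\psi(b)=b,\qquad C_{ij}=5\kappa4^j.$$
Using Lemma \ref{Blocks}, glue blocks $Z_j\subset I_j$ with $L(Z_j)\ge1$ and $\eps_j\le\kappa4^j$. Call the result $X$.

On $\bigcup_{i\le j}Z_i$ the function $d$ differs from the usual distance by at most $7\kappa4^j$. The usual distance from $I_j$ to the earlier intervals is at least $4^j/2$. So the numbers (\ref{cross}) are positive. Since $21\kappa<(1-\alpha)/2$, we also obtain (G2), and (G1) in the case when $t$ and $u$ lie in one block. If $s\in Z_i$, $t\in Z_j$ and $u$ lie in three blocks, then
$$d(s,u)-d(t,u)=g^j_u(t)-g^i_u(s)$$
is within $2\kappa4^j$ of $t-s$, while
$$3\kappa4^j\le d(s,t)-(t-s)\le7\kappa4^j.$$
This gives (G1) and (G3) for such triples.

By Lemma \ref{Glue}, $X$ is a bounded metric space which satisfies (\ref{dse}) and has no $\SRA(\alpha)$ subspace with $m+2=k$ points. List its points as $z_1>z_2>\cdots$. The curve $\gamma(t)=z_{\lfloor t\rfloor}$, $t\ge1$, is $\lambda$-self-contracted, and $L(\gamma)\ge\sum_jL(Z_j)=\infty$.
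\end{proof}

\section{Proofs of Theorem \ref{Main} and Corollary \ref{AllAlpha}}
Let $\gamma$ be a $\lambda$-self-contracted curve and $t_1<\dots<t_l$. The sequence $\gamma(t_l),\dots,\gamma(t_1)$ satisfies (\ref{dse}). If two of its terms coincide, then so do all terms between them, by the computation in Lemma \ref{Turning}. Deleting repetitions therefore leaves a $\lambda$-$\DSE$ space of the same length. So to bound $L(\gamma)$ it suffices to bound the lengths of $\lambda$-$\DSE$ spaces in $\gamma(I)$.

\begin{proof}[Proof of Theorem \ref{Main}]
If $(k-3)\lambda<\alpha$, the length bound follows from Theorem \ref{SRAinDSE}. Otherwise $k\ge4$ and $\lambda\ge\alpha/(k-3)$. Then the curve of Theorem \ref{Example} is $\lambda$-self-contracted, so (2) fails.
\end{proof}

\begin{proof}[Proof of Corollary \ref{AllAlpha}]
Only the local case needs an argument. The closure of $\gamma(I)$ is compact. Cover it by finitely many $\SRA(\alpha)$-free open balls, and choose $r>0$ so that each of its subsets of diameter at most $2r$ lies in one of them. By compactness, the $(r/T)$-separated subsets of $\gamma(I)$ have bounded size. The first part of Lemma \ref{Cut}, which does not use $P$, therefore cuts every $0$-$\DSE$ space in $\gamma(I)$ into a bounded number of arcs of diameter at most $2r$. These arcs have bounded length by Theorem \ref{SRAinDSE}, and each step between them is at most $\diam\gamma(I)$.
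\end{proof}

\section{Proofs of Theorems \ref{Normed}, \ref{Euclid}}

\begin{lemma}\label{Color}
If an $N(TM+1)$-long $\lambda$-$\DSE$ space $Z$ is partitioned into at most $N$ sets, then one of them is $M$-long.
\end{lemma}
\begin{proof}
Let $Z_i$ be these sets. If $x\in Z_i$ is followed by $x'$ in $Z$ and by $x''$ in $Z_i$, then $d(x,x')\le Td(x,x'')$ by Lemma \ref{Turning}. At most $N$ points are last in their sets. Hence $L(Z)\le T\sum_iL(Z_i)+N\diam Z$, and the claim follows.
\end{proof}

In \cite{DDD} the bound $1/n$ arises from Carath\'eodory's theorem, which uses $n+1$ points. The next lemma lets us work with $n$ points. It is close in spirit to Fenchel's refinement of Carath\'eodory's theorem for connected sets, see \cite{HR}.

\begin{lemma}\label{Convex}
Let $S$ be a nonempty finite subset of the Euclidean space $\R^n$. Suppose that all convex combinations of at most $n$ points of $S$ have norm at least $c>0$. Then there is a unit vector $e$ such that $|\langle v,e\rangle|\ge c$ for all $v\in S$.
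\end{lemma}
\begin{proof}
Let $p\in\conv\{v_1,\dots,v_n\}$, with $v_i\in S$, have the least norm among these combinations. Put $e=p/|p|$. By minimality, $\langle v_i,e\rangle\ge|p|$ for all $i$.

Let $v\in S$ satisfy $\langle v,e\rangle<|p|$. Let $Q=\conv\{v,v_1,\dots,v_n\}$, and let $B$ be the open ball of radius $|p|$ about the origin. The segment from $p$ to $v$ enters $B$, so $Q$ meets $B$. A boundary point of $Q$ lies in a supporting hyperplane, so by Carath\'eodory's theorem it is a convex combination of at most $n$ points of $S$. Hence $B$ misses the boundary of $Q$, and therefore $B\subset Q$. In particular $-p\in Q$. This is only possible if $\langle v,e\rangle\le-|p|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Normed}]
Let $(E,\|\cdot\|)$ be the normed space. By John's theorem it has a Euclidean norm with $|x|\le\|x\|\le\sqrt n\,|x|$. Put
$$c=\frac{1-(n-1)\lambda}{2n},\qquad\eps=\frac c2.$$
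Partition each of the unit spheres of $E$ and $E^*$ into at most $N=N(n,\eps)$ cells of diameter at most $\eps$. For a $\lambda$-$\DSE$ space $Z\subset E$ let
$$S(Z)=\Big\{\frac{y-x}{\|y-x\|}:\ x,y\in Z,\ x<y\Big\},$$
and let $\sigma(Z)$ be the number of cells which meet $S(Z)$.

We prove by induction on $s$ that there is $M_s=M_s(n,\lambda)\ge1$ such that no $Z$ with $\sigma(Z)\le s$ is $M_s$-long. The case $s=N$ gives the theorem. For $s=0$ the space has at most one point, and $M_0=1$ works.

Let $s\ge1$. Let $M$ be the larger of $N(TM_{s-1}+1)$ and the constant of Lemma \ref{Line} for $c/\sqrt n$. Put $M_s=M'(1/\eps,M)$. Suppose that $Z$ is $M_s$-long and $\sigma(Z)\le s$. Let $Y\subset Z$ be the $M$-long set given by Lemma \ref{Anchor}.

\textit{Claim:} for every $v\in S(Y)$ there is $\varphi\in E^*$ of norm $1$ such that
$$\varphi(v)\ge1-2\eps,\qquad\varphi(w)\ge-\lambda-2\eps\quad\text{for all }w\in S(Z).$$

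Let $v$ be the direction of a pair $x<y$ in $Y$, and let $J$ be an anchor of this pair. For $z\in J$ choose $\varphi_z\in E^*$ of norm $1$ with $\varphi_z(z-x)=\|z-x\|$. By Lemma \ref{Color} there is an $M_{s-1}$-long set $J'\subset J$ such that all $\varphi_z$ with $z\in J'$ lie in one cell. Fix $z_0\in J'$ and put $\varphi=\varphi_{z_0}$. Then
$$\varphi(y-x)\ge\|y-x\|-2\|y-z_0\|\ge(1-2\eps)\|y-x\|.$$
For $z<z'$ in $J'$, inequality (\ref{dse}) gives
$$\varphi_{z'}(z'-z)\ge\|z'-x\|-\|z-x\|\ge-\lambda\|z'-z\|.$$
So $\varphi\ge-\lambda-\eps$ on $S(J')$. By the inductive assumption $\sigma(J')\ge s$. Hence $S(J')$ meets every cell that $S(Z)$ meets, and the claim follows.

Consider a convex combination $p$ of at most $n$ points of $S(Y)$. One of them, say $v$, has weight $a\ge1/n$. With the corresponding functional we obtain
$$\|p\|\ge\varphi(p)\ge a-(1-a)\lambda-2\eps\ge2c-2\eps=c.$$
By Lemma \ref{Convex} there is $e$ with $|e|=1$ and $|\langle v,e\rangle|\ge c/\sqrt n$ for all $v\in S(Y)$. So Lemma \ref{Line} applies to the function $\langle\cdot,e\rangle$ on $Y$ and shows that $Y$ is not $M$-long. This contradiction completes the induction.
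\end{proof}

We turn to the Euclidean example. Let $\lambda=1/(n-1)$, and write points of $\R^n=\R^{n-1}\times\R$ as $x=(y,b)$. Let $u=(0,1)$. Let $v_1,\dots,v_n\in\R^{n-1}$ be unit vectors pointing to the vertices of a regular simplex centered at the origin. Then $\sum_i v_i=0$ and $\langle v_i,v_j\rangle=-\lambda$ for $i\ne j$. Let $\Sigma\subset\R^{n-1}$ be the union of the closed rays spanned by the $v_i$, and put
$$\mathcal C=\Big\{x=(y,b):\ b\ge0,\ |x|\dist(y,\Sigma)\le\frac\lambda2b^2\Big\}.$$
This is a closed cone containing $\Sigma$. Let $\mathcal C^\circ\subset\mathcal C$ be the open set on which both inequalities are strict.

\begin{lemma}\label{Cone}
If $x,x'\in\mathcal C$, then $\langle x,x'\rangle\ge-\lambda|x||x'|$.
\end{lemma}
\begin{proof}
We may assume that $|x|=|x'|=1$. Write $y=av_i+e$, where $av_i$ is a point of $\Sigma$ nearest to $y$. Then $0\le a\le|y|$ and $|e|\le\lambda b^2/2$. Write $y'=a'v_j+e'$ in the same way. Then
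\begin{align*}
\langle x,x'\rangle&=bb'+aa'\langle v_i,v_j\rangle+\langle av_i,e'\rangle+\langle e,y'\rangle\ge-\lambda aa'-|e'|-|e|\\
&\ge-\frac\lambda2\big(a^2+b^2+a'^2+b'^2\big)\ge-\lambda.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{Euclid}]
A \textit{chord} of a curve $\gamma$ is a vector $\gamma(t)-\gamma(s)$ with $s<t$. Suppose that all chords lie in $\mathcal C$. For $t_1\le t_2\le t_3$ put $x=\gamma(t_3)-\gamma(t_2)$ and $x'=\gamma(t_2)-\gamma(t_1)$. By Lemma \ref{Cone},
$$|x+x'||x|\ge\langle x+x',x\rangle\ge|x|^2-\lambda|x||x'|.$$
Hence $|x|\le|x+x'|+\lambda|x'|$, so $\gamma$ is $\lambda$-self-contracted. It remains to construct a continuous curve of infinite length with all chords in $\mathcal C$.

Call a polygonal curve on $[0,1]$ \textit{admissible} if:
\begin{itemize}
\item each edge is a positive multiple of $u$ (a vertical edge) or of some $v_i$ (a horizontal edge);
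\item the vertical edges have total length $1$;
\item all chords lie in $\mathcal C^\circ\cup\Sigma$.
\end{itemize}
The curve $\gamma_0(t)=tu$ is admissible. Put $\eta=\lambda/(4n)$.

Given an admissible curve $\gamma_l$, divide the middle half of each vertical edge into $q$ equal segments. Replace a segment of length $nr$ by the path with edges
$$ru,\ \eta rv_1,\ ru,\ \eta rv_2,\ \dots,\ ru,\ \eta rv_n,$$
parametrized by the same interval. This path has the same endpoints as the segment. Call the new curve $\gamma_{l+1}$. It has length $L(\gamma_l)+\eta/2$, and it tends to $\gamma_l$ uniformly as $q\to\infty$. We check that its chord with parameters $s<t$ lies in $\mathcal C^\circ\cup\Sigma$ when $q$ is large.

\textit{Case A: $s$ and $t$ belong to the same vertical edge of $\gamma_l$.} Let $x=(y,b)$ be the new chord. If the curve meets at most one horizontal edge between $s$ and $t$, then $y\in\Sigma$, so $x\in\mathcal C^\circ\cup\Sigma$. Otherwise $b\ge r$. The horizontal projection of this part of $\gamma_{l+1}$ lies on a closed polygon of perimeter $n\eta r$, so $|y|\le n\eta r\le\lambda b/4$. Hence $|x||y|<\lambda b^2/2$, and $x\in\mathcal C^\circ$.

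\textit{Case B: one of $s,t$ belongs to the middle half of a vertical edge of $\gamma_l$, and the other is not interior to that edge.} The corresponding chords of $\gamma_l$ form a compact set. They have $b>0$, so they lie in the open set $\mathcal C^\circ$. For large $q$ the same is true of the chords of $\gamma_{l+1}$.

All remaining chords are unchanged. So we can choose $q$ such that $\gamma_{l+1}$ is admissible and $\sup|\gamma_{l+1}-\gamma_l|\le2^{-l}$.

The curves $\gamma_l$ converge uniformly to a continuous curve $\gamma$. Its chords lie in $\mathcal C$, since $\mathcal C$ is closed. The vertices of $\gamma_l$ are never moved at later stages. Therefore $L(\gamma)\ge L(\gamma_l)=1+l\eta/2$ for every $l$.
\end{proof}

\end{document}
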